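\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Gill's theorem on\\ $PSL(3,q)$ and line-transitive linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gill's theorem on the finite linear spaces that admit a line-transitive automorphism group with socle $PSL(3,q)$.
\end{abstract}

By a {\it linear space} we mean a finite set of points with a family of subsets of size at least two, called lines, such that every pair of points lies in a unique line. We call the space {\it non-trivial} when it has more than one line and no line of size two.

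Work of Camina and Praeger \cite{cp} singles out the almost simple groups as a basic case in the study of line-transitive spaces. Alternating and sporadic socles are treated in \cite{cnp,cspiezia}. For the socle $PSL(3,q)$, Gill \cite{gill} proved the following.

\begin{theorema}
Let $T=PSL(3,q)$, and let $T\unlhd G\leq {\rm Aut}\,T$ be a line-transitive group of automorphisms of a non-trivial linear space $\cS$. Then either
\begin{itemize}
\item $\cS=PG(2,q)$ and $G$ is $2$-transitive on points; or
\item $T$ is transitive on points but not on lines, and a point-stabilizer in $T$ is isomorphic to $PSL(3,q_0)$, where $q$ is a power of $q_0$.
\end{itemize}
\end{theorema}

Non-triviality is tacit in the statement in \cite{gill}. It is needed, since $T$ is transitive on the pairs of points of $PG(2,q)$.

Gill's proof runs through the possible line-stabilizers for each possible point-stabilizer. It relies on the classifications of the line-transitive actions of $PSL(2,q)$ (see \cite{liu}), of flag-transitive spaces \cite{saxl}, of line-transitive spaces with lines of size $3$ or $4$, and of projective planes with a transitive almost simple group \cite{gillplanes}. We use none of these. Beyond standard facts, we quote the subgroup lists of Dickson, Mitchell and Hartley, the theorems of Baer and Wagner on collineations, and a theorem of Guralnick, M\"uller and Saxl. The last of these serves, as in \cite{gill}, only to produce the second alternative.

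From \cite{gill} we keep the division by significant primes, the use of a homology group $D$, and the reduction by exceptionality, which Gill credits to Neumann. Three observations replace the enumeration of line-stabilizers.
\begin{itemize}
\item If $2$ is significant, then a point-stabilizer contains the normalizer of a maximal torus, so this prime needs no case of its own.
\item If the point-stabilizer equals such a normalizer, then the fixed points of $D$ form a flag-transitive space, and one subdegree determines its parameters.
\item If only $3$ is significant, then the problem descends to the group $(\mathbb Z/m)^2{:}S_3$ acting on $m^2$ points, and this forces $m=2$.
\end{itemize}
Flag-transitivity in the second item comes from involutions that interchange pairs of fixed points. Guan, Yang and Zhou \cite{gyz} use a similar device for the Suzuki groups.

Sections \ref{s:known} and \ref{s:background} collect lemmas. Section \ref{s:planes} deals with projective planes and Section \ref{s:exceptional} with the second alternative. Section \ref{s:proof} reduces the rest of the proof to three cases, which occupy the last three sections.

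Throughout, $\cS$ has $v$ points and $b$ lines, with $k$ points on a line and $r$ lines on a point. The letters $\alpha,\beta$ denote points of $\cS$, and $L$ denotes a line. Points and lines of the plane $PG(2,q)$ on which $T$ acts naturally are called {\it projective}.

\section{Known Lemmas}\label{s:known}

In this section $G$ is any line-transitive group on a linear space with $b>1$, and we allow $k=2$. By \cite{block}, $G$ is point-transitive. We have $v-1=r(k-1)$, $bk=vr$ and Fisher's inequality $r\geq k$. For $k\geq3$, equality holds exactly when the space is a projective plane. Write
$$\frac bv=\frac rk=\frac{|G_\alpha|}{|G_L|}=\frac de$$
in lowest terms. Then $d$ divides both $b$ and $v-1$, and
\begin{equation}\label{e:k}
k(k-1)=e(v-1)/d.
\end{equation}
The prime divisors of $d$ are the {\it significant} primes of \cite{cnp}. We shall often use the fact that a subgroup preserving a pair of points fixes the line through them.

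The lemmas below are variants of \cite[Lemmas 6.1 and 6.3]{cnp}, of the involution inequality in \cite{gill}, and of \cite[Lemma 2]{csiemons}, respectively.

\begin{lemma}\label{l:sig}
Let $P$ be a Sylow $s$-subgroup of $G$, where $s$ is significant. Then $P$ fixes no line and exactly one point $\alpha$, and $N_G(P)\leq G_\alpha$. If $s=2$, then $P$ has no point-orbit of length $2$, and $N_G(P_0)\leq G_\alpha$ for every subgroup $P_0$ of index $2$ in $P$.
\end{lemma}
\begin{proof}
Since $s$ divides $b$ but not $v$, the group $P$ fixes a point $\alpha$ and no line. So it preserves no pair of points. A fixed point of $P_0$ lies in a $P$-orbit of length at most $2$, and hence equals $\alpha$. Finally, if a subgroup fixes only $\alpha$, then its normalizer fixes $\alpha$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $i(X)$ be the number of involutions in $X$. Then $i(G)-i(G_\alpha)\leq r\,i(G_L)$, with equality if $|G_\alpha|$ is odd.
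\end{lemma}
\begin{proof}
An involution that moves $\alpha$ fixes exactly one of the $r$ lines on $\alpha$.
\end{proof}

\begin{lemma}\label{l:fix}
Let $\Omega$ be the set of fixed points of $X\leq G$. Suppose that $|\Omega|\geq2$ and that $N_G(X)$ fixes no line. Then the intersections $L\cap\Omega$ of size at least two make $\Omega$ a linear space with more than one line. Suppose also that any two conjugates of $X$ which each fix two points of a line $L$ are conjugate in $G_L$. Then $N_G(X)$ is line-transitive on $\Omega$.
\end{lemma}
\begin{proof}
A line containing $\Omega$ would be fixed by $N_G(X)$. Let $L$ and $L'$ each meet $\Omega$ in at least two points, and let $y\in G$ map $L'$ to $L$. Then $X^y=X^h$ for some $h\in G_L$, and $yh^{-1}\in N_G(X)$ maps $L'$ to $L$.
\end{proof}

\section{Background Information on $PSL(3,q)$}\label{s:background}

Let $q$ be a power of the prime $p$, and put $\mu=(3,q-1)$ and $\Phi=q^2+q+1$. Thus $|T|=q^3(q-1)^2(q+1)\Phi/\mu$. The involutions of $T$ form one class. Its size $n$ is $q^2\Phi$ for $q$ odd and $(q^2-1)\Phi$ for $q$ even.

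\subsection{Subgroup information}

Write $U_c$ for the group of elations with centre $c$, and $U_\ell$ for the group of elations with axis $\ell$. For $c\in\ell$, the group $U_c\cap U_\ell$ of order $q$ is a {\it root subgroup}. Now fix $c\notin\ell$, put $U=U_c$, and define subgroups of $T$ as follows.
\begin{itemize}
\item $C$ is the stabilizer of $c$ and $\ell$, so that $T_c=U{:}C$.
\item $D$ is the group of homologies with centre $c$ and axis $\ell$. It is cyclic of order $(q-1)/\mu$ and central in $C$, and $C/D\cong PGL(2,q)$. If $D\neq1$, then $N_T(D)=C$.
\item $M=A{:}S_3$ is the stabilizer of a coordinate triangle with vertex $c$ and side $\ell$. Here $A$ is the diagonal group, of order $(q-1)^2/\mu$.
\item $N=R.2$ is the stabilizer of a triangle formed by $c$ and two conjugate points of $\ell$ over $\mathbb F_{q^2}$. Here $R$ is cyclic of order $(q^2-1)/\mu$.
\item $E$ is the normalizer of a Singer cycle. It has odd order $3\Phi/\mu$.
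\end{itemize}

We record four elementary facts.
\begin{enumerate}
\item[(F1)] The group $U$ is a $2$-dimensional $\mathbb F_q$-space whose $1$-spaces are root subgroups, and $D$ acts faithfully on it by scalars. For $q\geq5$, the subgroup of order $|D|$ in $\mathbb F_q^*$ spans $\mathbb F_q$ additively, being too large to lie in a proper subfield.
\item[(F2)] The root subgroups in $U$ correspond to the projective points of $\ell$. So do the Sylow $p$-subgroups of $C$, which are also root subgroups. Hence a subgroup of $C$ fixing no projective point of $\ell$ is irreducible on $U$ over $\mathbb F_q$. If it contains a Sylow $p$-subgroup of $C$, then it contains two, and so contains $SL(2,q)$.
\item[(F3)] The non-trivial orbits of a homology are collinear, with length equal to its order. So if a homology of order greater than $2$ preserves a triangle, then its centre is a vertex and its axis is the opposite side.
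\item[(F4)] (Tits' lemma.) A proper subgroup of $T$ containing a Sylow $p$-subgroup lies between $O^{p'}(Y)$ and $Y$ for some parabolic subgroup $Y$. In particular it is normal in $Y$.
\end{enumerate}

\begin{theorem}[\cite{dickson}]\label{t:dickson}
A subgroup of $PGL(2,q)$ fixes a point of the projective line, or lies in a dihedral group $D_{2(q\pm1)}$, or is one of $A_4$, $S_4$, $A_5$, $PSL(2,q_0)$, $PGL(2,q_0)$, with $q$ a power of $q_0$. For $q\geq3$ the subgroup $D_{2(q+1)}$ is maximal.
\end{theorem}

\begin{theorem}[\cite{mitchell,hartley}; see {\cite[Tables 8.3 and 8.4]{bhr}}]\label{t:max}
An irreducible maximal subgroup of $T$ is conjugate to $M$ or $E$, or is one of the following groups, which we call {\rm primitive}:
\begin{itemize}
\item $PSL(3,q_0)$ or $PGL(3,q_0)$ over a proper subfield, or $PSU(3,\sqrt q)$;
\item $PGL(2,q)$, with $q$ odd;
\item $3^2{:}Q_8$, $3^2{:}SL(2,3)$, $PSL(2,7)$ or $A_6$.
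\end{itemize}
For $q\geq5$, both $M$ and $E$ are maximal.
\end{theorem}

\begin{lemma}\label{l:over}
Let $q\geq5$ and let $X$ be a proper subgroup of $T$.
\begin{enumerate}
\item[(a)] If $X\geq N$ then, up to duality, $X$ is $N$, $C$, $U{:}N$ or $U{:}C$.
\item[(b)] If $X\geq M\cap C$ and $q$ divides $|X|$, then $|X|\geq|C|$.
\item[(c)] Let $q\equiv1\pmod 6$ with $q\geq13$, and let $A_0$ be the group of squares in $A$. If $X\geq A_0{:}S_3$, then $X\leq M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an abelian $p'$-subgroup of a primitive maximal subgroup. Its order is at most $9$, or it is cyclic of order at most $q+1$, or $q$ is not prime and its order is at most $(\sqrt q+1)^2$. This excludes $R$. It also excludes the non-cyclic groups $A$ and $A_0$, of orders $(q-1)^2/\mu$ and $(q-1)^2/12$. Since $|X|$ is even, it follows in each part that $X$ is reducible or lies in a conjugate of $M$.

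In (c), the $A_0$-orbit of any projective point other than the three vertices has length at least $(q-1)/2>3$. The same holds for lines other than the sides. So $X$ is irreducible and can preserve no other triangle, whence $X\leq M$.

In (a) and (b), $X$ is reducible, because $R$ preserves no triangle of $PG(2,q)$ and $q$ does not divide $|M|$. Both $N$ and $M\cap C$ fix only the projective point $c$ and the projective line $\ell$. So, up to duality, $X\leq U{:}C$. Since $D\leq X$, the Frattini argument gives $X=(X\cap U)(X\cap C)$, and $X\cap U$ is $1$ or $U$ by (F1) and (F2). Now (a) follows from the maximality of $N/D$ in $C/D$. In (b), either $U\leq X$ and $|X|\geq2q^2|A|>|C|$, or $X\leq C$ and then $X=C$ by (F2).
\end{proof}

\subsection{The subgroup $U$}

\begin{lemma}\label{l:U}
Let $T\leq G\leq P\Gamma L(3,q)$ be line-transitive on $\cS$. If $T_\alpha$ contains $U$ but no Sylow $p$-subgroup of $T$, then $T_L$ has a subgroup of order $q^3(q^2-1)$.
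\end{lemma}
\begin{proof}
For $c'\neq c$, the group $\langle U_c,U_{c'}\rangle\cong q^2{:}SL(2,q)$ has order $q^3(q^2-1)$. So each point $\beta$ has a unique {\it label}: the projective point $c'$ with $U_{c'}\leq T_\beta$. The labelling is $G$-equivariant.

A Sylow $p$-subgroup containing $U_c$ moves $\alpha$ to another point with label $c$. The line $L$ through these two points is fixed by $U_c$. If the label were constant on $L$, it would be constant on every line, and hence on $\cS$. But $T$ fixes no projective point. So some $\beta\in L$ has a label $c'\neq c$.

Let $Q\leq U_c$ be the root subgroup with axis $cc'$. It fixes $c'$, and $QU_{c'}$ is a Sylow $p$-subgroup. So $Q$ moves $\beta$ to a second point of $L$ with label $c'$. Hence $U_{c'}$ also fixes $L$.
\end{proof}

\section{Projective planes}\label{s:planes}

From now on $G$ and $\cS$ are as in Theorem A. We need two classical results about a projective plane of order $x$. By Baer's theorem \cite[\S\S3.1, 4.1]{dembowski}, an involutory collineation is either a perspectivity, or $x=u^2$ and it fixes exactly $u^2+u+1$ points. By Wagner's theorem \cite{wagner}, if a point-transitive group contains a non-trivial perspectivity, then the plane is $PG(2,x)$ and the group contains $PSL(3,x)$. The count of involutions that opens the next proof follows \cite{kantor,gillplanes}.

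\begin{proposition}\label{p:plane}
If $\cS$ is a projective plane, then the first alternative of Theorem A holds.
\end{proposition}
\begin{proof}
If $G$ contains a non-trivial perspectivity, then $PSL(3,x)$ is its socle, so $x=q$ and we are done. Suppose that it does not. Then $v=fg$, where $f=u^2+u+1$ and $g=u^2-u+1$ are odd and coprime, and every involution fixes $f$ points. Since $b=v$ is odd, we may pass to a subgroup of index at most $2$ and assume that $G\leq P\Gamma L(3,q)$. The group $H=T_\alpha$ is a proper subgroup of odd index in $T$. Counting pairs (involution of $T$, fixed point) gives
$$n=g\,i(H).$$

{\it Step 1: neither $H$ nor $T_L$ contains a Sylow $p$-subgroup of $T$. In particular $q$ is odd.} Suppose that $H$ contains one. By (F4), $H$ is normal of odd index in a parabolic subgroup $Y$, so $i(H)=i(Y)$. Then $g$ is $|T:Y|$ divided by the number of cosets of $Y$ fixed by an involution. For $Y$ maximal this quotient is $\Phi/(q+1)$ or $\Phi/(q+2)$, as $q$ is even or odd. For $Y$ a Borel subgroup, $q$ must be even and the quotient is $(q+1)\Phi/(2q+1)$. None of these is an integer. The dual plane gives the claim for $T_L$.

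{\it Step 2: $H$ contains a root subgroup, or $i(H)\geq q^2$.} If $p\nmid f$, then a root subgroup centralizing an involution fixes one of its $f$ fixed points. If $p\mid f$, then $p\nmid g$, so $q^2$ divides $i(H)$.

{\it Step 3: $H$ is reducible.} Compare the orders in Theorem \ref{t:max} with the $2$-part of $|T|$, which is at least $16$. An irreducible maximal subgroup of odd index is conjugate to $M$ with $q\equiv1\pmod4$, or is a subfield group over $\mathbb F_{q_0}$ with $q\geq q_0^3$. These contain no root subgroup. They contain $3q$ and $q_0^2(q_0^2+q_0+1)$ involutions respectively, which is fewer than $q^2$. By Step 2 they cannot contain $H$.

{\it Step 4.} Up to duality and conjugacy, $H\leq U{:}C$ and $H_0=H\cap C$ has odd index in $C$. So $H_0$ fixes no projective point of $\ell$, and it contains the involution $z$ of $D$. As $z$ inverts $U$, we have $H=W{:}H_0$ with $W=H\cap U$. By Lemma \ref{l:U} and Step 1, $W\neq U$.

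If $H_0\geq SL(2,q)$, then $W=1$ and $H$ contains all $\Phi$ involutions of $C$. This gives $g=q^2$, whereas $(u-1)^2<g<u^2$. So $H_0\not\geq SL(2,q)$. By (F2), $H$ now contains no root subgroup, and therefore $i(H)\geq q^2$.

Let $y$ be one of the $j\geq1$ involutions of $H_0$ other than $z$. Its two eigenspaces on $U$ are root subgroups, so each meets $W$ in at most $q/p$ elements. Hence $|W|\leq q^2/p^2$, and the coset $Wy$ contains at most $q/p$ involutions. Thus $q^2\leq q^2/p^2+jq/p$, which gives
$$j\geq pq-q/p>2q.$$

On the other hand, $H_0D/D$ is a proper subgroup of odd index in $PGL(2,q)$, and each of its involutions lifts to at most two involutions. Theorem \ref{t:dickson} leaves three possibilities. If it is dihedral, then $H_0$ lies in a conjugate of $N$ or $M\cap C$, and $j\leq q+1$. If it is $PGL(2,q_0)$, then $j\leq2q_0^2\leq2q$. If it is $S_4$, then $q\geq5$ and $j\leq18<pq-q/p$. Each is a contradiction.
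\end{proof}

\section{Exceptional analysis}\label{s:exceptional}

We quote the following case of \cite[Theorem 1.5]{gms}.

\begin{theorem}\label{t:gms}
Let $X$ be a primitive permutation group with socle $T=PSL(3,q)$ and with $X/T$ cyclic. Suppose that the diagonal is the only common orbit of $X$ and $T$ on ordered pairs. Then a point-stabilizer in $T$ is the centralizer of a field automorphism of prime order at least $5$, and so is a subfield group $PSL(3,q_1)$.
\end{theorem}

We also use the coset form of the orbit-counting lemma. If $x$ normalizes $T$, then the average number of fixed points of the elements of $xT$ equals the number of $T$-orbits preserved by $x$.

\begin{lemma}\label{l:exc}
Let $T\cong PSL(3,q)$ be normal in a finite group $X=T\langle x\rangle$ acting on a set $\Pi$. Suppose that $T$ is transitive and that every element of $xT$ fixes exactly one point. Then $T_\alpha\cong PSL(3,q_0)$, where $q$ is a power of $q_0$.
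\end{lemma}
\begin{proof}
We use induction on $|\Pi|$, the case $|\Pi|=1$ being trivial. Let $\Sigma$ be a block system on which $X$ acts primitively, with $|\Sigma|>1$. Each element of $xT$ fixes at least one block, and one on average, so it fixes exactly one. It therefore fixes exactly one ordered pair of blocks. So the diagonal is the only common orbit of $X$ and $T$ on $\Sigma\times\Sigma$.

The centralizer of $T$ in $X^\Sigma$ is a cyclic normal subgroup. If it were non-trivial, it would be transitive and hence self-centralizing, which is absurd. So $X^\Sigma$ has socle $T$. By Theorem \ref{t:gms}, $T_\Delta\cong PSL(3,q_1)$ for the block $\Delta$ fixed by $x$. Every element of $xT_\Delta$ has its fixed point in $\Delta$, so induction applies to $T_\Delta\langle x\rangle$ acting on $\Delta$.
\end{proof}

\section{The Proof of Theorem A}\label{s:proof}

\subsection{Reduction to Simplicity}

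By Proposition \ref{p:plane} we may assume that $d>1$. Take $s$, $P$ and $\alpha$ as in Lemma \ref{l:sig}, and put $G_0=G\cap PGL(3,q)$. Since $G/G_0$ is abelian, $G_0G_\alpha$ is normal in $G$. It contains $N_G(P)$, so it equals $G$ by the Frattini argument. Hence $T$ has one or three orbits on points.

If there are three, then $P$ permutes the $2v/3$ points outside $\alpha^T$ without fixed points. As $s\nmid v$, this forces $s=2$. But then $v$ is odd, while Lemma \ref{l:sig} shows that $4$ divides $2v/3$. So $T$ is point-transitive.

Suppose that $T$ is not line-transitive. Then $G$ permutes the line-orbits of $T$ transitively, so some $x\in G$ preserves none of them. An element of $xT$ fixes no line, and hence at most one point. The average number of fixed points is $1$, so each fixes exactly one. Lemma \ref{l:exc} gives the second alternative of Theorem A.

It remains to derive a contradiction from the following.

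\begin{hypothesis}
The group $G=T$ is line-transitive on $\cS$, and $d>1$. We write $H=T_\alpha$ and $K=T_L$, so that $|K|<|H|$.
\end{hypothesis}

\subsection{Significant prime: $s=p$}\label{ss:p}

First, $H$ is not a maximal parabolic subgroup. If it were, the stabilizer of two points would have orbits of lengths $q-1$ and $q^2$ on the other points. The line through the two points is a union of orbits. As $k\geq3$ and $k(k-1)\leq v-1=q^2+q$, we would get $k=q+1$ and $d=1$.

Next we show that $p$ is not significant, arguing as in \cite{gillchar}. Otherwise $H$ is a Borel subgroup by Lemma \ref{l:sig}, and the points of $\cS$ are the flags of $PG(2,q)$. Each of $U_c$ and $U_\ell$ fixes two flags. So a Sylow $p$-subgroup of $K$ contains a conjugate of each, and these generate a group of order $q^3$. Then $p\nmid b$, a contradiction.

\subsection{Other significant primes}\label{ss:primes}

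Let $s\neq p$ be significant. By Lemma \ref{l:sig}, $H$ contains a conjugate of
\begin{itemize}
\item $E$, if $s\mid\Phi$ and $s\neq3$;
\item $N$, if $s$ is an odd divisor of $q+1$, or if $s=2$ and $q\equiv3\pmod4$;
\item $M$, if $s\mid q-1$ and $s\geq5$, or if $s=2$ and $q\equiv1\pmod4$.
\end{itemize}
Indeed, for odd $s$ the named group normalizes a Sylow $s$-subgroup of $T$. For $s=2$ it normalizes the Sylow $2$-subgroup of $R$ or of $A$, which has index $2$ in a Sylow $2$-subgroup of $T$. The only other possibility is that $s=3$ divides $q-1$.

\subsection{Small values of $q$}\label{ss:small}

Suppose that $q\leq4$, or that $q=7$ and either $H=N$ or $3\mid d$. For $q=4$ and $q=7$, the normalizer of a Sylow $3$-subgroup is the maximal subgroup $3^2{:}Q_8$. With Section \ref{ss:primes} and the maximal subgroups in \cite{bhr}, this leaves the following possibilities, where $\delta=(v-1,|T|)$.
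$$
\begin{array}{c|c|r|r|r}
q&H&v&\delta&(v-1)/\delta\\ \hline
2&7{:}3&8&7&1\\
2&S_3&28&3&9\\
3&13{:}3&144&13&11\\
3&N&351&2&175\\
3&C&117&4&29\\
3&U{:}N&39&2&19\\
7&N&58653&4&14663\\
7&3^2{:}Q_8&26068&3&8689
\end{array}
\quad
\begin{array}{c|c|r|r|r}
q&H&v&\delta&(v-1)/\delta\\ \hline
4&7{:}3&960&7&137\\
4&PSL(2,7)&120&7&17\\
4&3^2{:}Q_8&280&9&31\\
4&D_{10}&2016&5&403\\
4&A_5&336&5&67\\
4&A_6&56&5&11\\
4&2^4{:}D_{10}&126&5&25
\end{array}
$$
Since $d\mid\delta$, equation (\ref{e:k}) shows that $k(k-1)$ is a multiple of $(v-1)/\delta$ smaller than $v-1$. For the three largest values of $v$, the even multiples to test are $806$, $1612$, $17378$ and $29326$. The only solutions in the table are $(v,k)=(8,3)$, $(144,11)$ and $(144,12)$. Only the last has $k-1\mid v-1$.

In that case $\cS$ is an affine plane of order $12$, and involutions fix no point because $|H|$ is odd. By Baer's theorem an involution fixes at least $13$ points of the projective completion, hence every point at infinity. So the simple group $T$ fixes every parallel class, contrary to line-transitivity.

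From now on $q\geq5$.

\subsection{Significant prime: $s\mid\Phi$, $s\neq3$}

Here $H=E$ has odd order, and $v=q^3(q-1)^2(q+1)/3$. By Lemma \ref{l:inv}, $r$ divides $n$. As $r$ is prime to $v$, it divides $\Phi$ if $q$ is odd and $3\Phi$ if $q$ is even. For $q\geq5$ this gives $r^2<v$, contrary to Fisher's inequality.

\subsection{Remaining Cases}

Since $M$ is maximal, we are left with three cases.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
&{\bf Point-stabilizer}&{\bf Conditions}\\ \hline
I&$H>N$&$q\geq5$\\ \hline
II&$H=M$ or $H=N$&$q\geq5$, $q\neq7$\\ \hline
III&$H$ contains no conjugate of $M$&$d$ is a power of $3$, $3\mid q-1$, $q\geq13$\\ \hline
\end{tabular}
\end{center}

\section{Case I: $H>N$}

By Lemma \ref{l:over}(a) and Section \ref{ss:p}, we may take $H=U{:}N$ or $H=C$. If $H=U{:}N$, then Lemma \ref{l:U} gives $|K|\geq q^3(q^2-1)>|H|$.

If $H=C$, then the points of $\cS$ are the non-incident point-line pairs of $PG(2,q)$. The group $M\cap C$ interchanges two of these, so it fixes a line $L$. Since $p\nmid d$, we know that $q$ divides $|K|$. Lemma \ref{l:over}(b) now gives $|K|\geq|H|$. Both conclusions contradict the Hypothesis.

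\section{Case II: $H=M$ or $H=N$}

Put $\eps=1$ if $H=M$ and $\eps=-1$ if $H=N$. Note that $|D|\geq4$, and that
$$|M|=6\mu|D|^2,\qquad |N|=2(q+1)|D|.$$

The points of $\cS$ are triangles. By (F3), the set $\Omega$ of points fixed by $D$ may be identified with the set of pairs of points of $\ell$ that are rational ($\eps=1$) or conjugate over $\mathbb F_{q^2}$ ($\eps=-1$). So $\Omega$ has $v_0=q(q+\eps)/2$ elements. The group $\Gamma=C/D\cong PGL(2,q)$ is transitive on $\Omega$, with stabilizers of order $2(q-\eps)$.

Take two members of $\Omega$. If they are disjoint, then the three double transpositions of their four points are induced by elements of $\Gamma$. (For $\eps=-1$, they commute with the Frobenius map.) One of these involutions fixes both members, and the other two interchange them. If the two members overlap, then their joint setwise stabilizer has order $2$ and interchanges them. Thus:
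\begin{enumerate}
\item[$(*)$] Any two members of $\Omega$ are interchanged by an involution of $\Gamma$. The setwise stabilizer of the two has order $2$ or is non-cyclic.
\end{enumerate}

Since $|C|>|H|>|K|$, the group $C$ fixes no line. So $\Omega$ is a linear space as in Lemma \ref{l:fix}. The stabilizer in $\Gamma$ of a line $L\cap\Omega$ is $X=(K\cap C)/D$. By $(*)$, $X$ is transitive on $L\cap\Omega$.

\subsection{$\Gamma$ is flag-transitive on $\Omega$}

It suffices to verify the conjugacy condition of Lemma \ref{l:fix}. Suppose that $D$ and a conjugate $D'$ each fix two points of $L$, but are not conjugate in $K$.

Choose a prime $s$ for which the $s$-part of $|D|$ exceeds $2$. Then $M$ contains a Sylow $s$-subgroup of $T$. After replacing $D'$ by a $K$-conjugate, we may therefore assume that the Sylow $s$-subgroups of $D$ and $D'$ preserve a common triangle of $PG(2,q)$. By (F3), $D$ and $D'$ are two of the three homology groups of this triangle. In particular $|DD'|=|D|^2$.

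The stabilizer of the triangle in $K$ does not induce $S_3$ on the vertices, since $D$ and $D'$ are not conjugate. So, after exchanging $D$ and $D'$ if necessary, no element of $K\cap C$ interchanges the two vertices on $\ell$. Hence the cyclic $p'$-subgroup $Y=DD'/D$ of $X$, of order $|D|\geq4$, is not inverted in $X$. By Theorem \ref{t:dickson}, $X$ is cyclic, or it fixes a projective point of $\ell$ and $O_p(X)\neq1$.

If $X$ is cyclic, then it has a unique involution, so $|L\cap\Omega|=2$ by $(*)$. Then $X$ is the setwise stabilizer of these two members. As $|X|\geq4$, this contradicts $(*)$.

So $O_p(X)\neq1$. The group $Y$ acts on it by scalars, so $|O_p(X)|=q$ by (F1), and $q|D|^2$ divides $|K|$. As $|K|<|H|$, this forces $H=M$ and $q<6\mu$, that is, $q\in\{5,13,16\}$.

For these $q$, a permutation matrix of order $3$ commutes with the homologies that have centre $(1,1,1)$ and axis $x_1+x_2+x_3=0$. By (F3) these do not all preserve the coordinate triangle. So the matrix fixes two points of $\cS$, and $3$ divides $|K|$. Since $3\nmid q|D|$, we get $|K|\geq3q|D|^2>|H|$, a contradiction.

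\subsection{The parameters of $\Omega$}

Let $k_0$ and $r_0$ be the parameters of $\Omega$. By flag-transitivity, $r_0$ divides every non-trivial subdegree of $\Gamma$. Two disjoint members of $\Omega$ are fixed by an involution, so $r_0\mid q-\eps$. Also
$$r_0(k_0-1)=v_0-1=(q-\eps)(q+2\eps)/2.$$
If $r_0\leq(q-\eps)/2$, then $k_0\geq q-1>r_0$, contrary to Fisher's inequality. So $r_0=q-\eps$ and $k_0=q/2+\eps+1$. In particular $q$ is even, $q\geq8$, and
$$|X|=2(q-\eps)k_0/r_0=q+2\eps+2.$$

If $\eps=1$, then $|X|=q+4$ has $2$-part $4$. By Theorem \ref{t:dickson}, $X$ is $A_4$ or $A_5$, so $q=8$. But $PGL(2,8)$ has no subgroup $A_4$.

If $\eps=-1$, then $K\cap C=Q\times D$ for a root subgroup $Q$. Its index in $K$ is less than $|H|/(q|D|)<3$. So it is normal in $K$, hence so is $D$, and $K=Q\times D$. Thus $i(K)=q-1$, while $i(H)=q+1$. Lemma \ref{l:inv} gives
$$r\geq\frac{(q+1)(q^3-2)}{q-1}>q^2(q+1),\qquad\text{so}\qquad k=\frac{r|K|}{|H|}=\frac{rq}{2(q+1)}>\frac{q^3}2.$$
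Then $v-1=r(k-1)>q^6/2$. This is impossible, since $v=q^3(q^3-1)/2$.

\section{Case III: $3$ is the only significant prime}

Let $A_3$ be the Sylow $3$-subgroup of $A$. It fixes only three projective points, so $N_T(A_3)=M$. Adjoining a permutation matrix of order $3$ to $A_3$ gives a Sylow $3$-subgroup $P$ of $T$, normalized by $S_3$. Let $\alpha$ be the point fixed by $P$. By Lemma \ref{l:sig}, $H\geq A_3{:}S_3$ and $M$ fixes no line.

Since $M\not\leq H$, the set $\Omega$ of fixed points of $A_3$ has at least two elements. The group $A_3$ has index $3$ in $P$, so it is a Sylow $3$-subgroup of the stabilizer of every line that it fixes. Hence $d=3$. By Sylow's theorem and Lemma \ref{l:fix}, $M$ is line-transitive on $\Omega$, and so also point-transitive.

As $S_3$ fixes $\alpha$, we may identify $\Omega$ with the $3'$-group $V=A/A_\alpha$, written additively. For each prime $s\neq3$ dividing $q-1$, the Sylow $s$-subgroup of $A$ is homocyclic of rank $2$, and $S_3$ is irreducible on its Frattini quotient. Therefore $V\cong(\mathbb Z/m)^2$, with $m>1$ and $3\nmid m$, and $M$ induces $V{:}S_3$ on $\Omega$.

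In $V{:}S_3$ every involution fixes a line, and no element of order $3$ does. So a line-stabilizer has the form $Y.2$ with $Y\leq V$. There are then $3m^2/|Y|$ lines, and the parameters of $\Omega$ satisfy $r_0=3k_0/|Y|$.

Suppose that $Y=1$. Then $m$ is odd, and $V{:}S_3$ has $3m$ involutions. Three of them fix $0$, and each line is fixed by one. Lemma \ref{l:inv} gives $r_0=3k_0\geq3(m-1)$. Hence
$$m^2-1=r_0(k_0-1)\geq3(m-1)(m-2),$$
so $m\leq3$, which is impossible.

Thus $Y\neq1$. Let $L_0$ be a line of $\Omega$ through $0$, with stabilizer $Y$ in $V$. For $x\in L_0$, both $L_0$ and $L_0-x$ contain $Y$. So they coincide, and $x\in Y$. Hence $k_0=|Y|$ and $r_0=3$. Fisher's inequality gives $m^2=1+3(k_0-1)\leq7$, so $m=2$.

Now $q$ is odd and $A_\alpha$ is the group of squares in $A$. By Lemma \ref{l:over}(c), $H$ lies in $M$, with index $4$. So $v=2q^3(q+1)\Phi/3$ is even. Since $k(k-1)$ is even and $e<d=3$, equation (\ref{e:k}) forces $e=2$. It then reads
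$$(6k-3)^2=24v-15=w^2-4q^2-15,\qquad\text{where } w=2q(2q^2+2q+1).$$
The right-hand side lies strictly between $(w-1)^2$ and $w^2$. This contradiction excludes the last case, and Theorem A follows.

\end{document}
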